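\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\ze}{\zeta}
\newcommand{\Om}{\Omega}
\newcommand{\vac}{|0\rangle}
\newcommand{\nop}[1]{{:}#1{:}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Divisors and Twisted Modules]{Divisors and Twisted Modules over Lattice Vertex Algebras}
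\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Vertex algebras \cite{B1,FLM,K} give an algebraic form to the operator
product expansion of conformal field theory. To a finite order automorphism
$\si$ of a vertex algebra one attaches the \emph{$\si$-twisted modules},
whose fields have monodromy $\si$ around the origin. They are the main source
of representations of the fixed point subalgebra.

The basic example is the vertex algebra $V_Q$ of an integral lattice $Q$,
with $\si$ lifted from an isometry of $Q$. Twisted modules were constructed
in \cite{Le,KP,FLM,DL} and classified for $\si=-1$ in \cite{D}. In general,
Bakalov and Kac \cite{BK} proved that they form a semisimple category, with
simple objects labeled by an explicit finite group $Z_\si$. For even $Q$ this
group is $(Q^*/Q)^\si$. Semisimplicity and finiteness were obtained
independently by Roitman \cite{R}.

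Here we give a short, self-contained proof of the theorem of Bakalov and Kac;
see Theorem~\ref{tmain}. The laborious part of the known proofs is the passage
from the twisted vertex operators to an action of all of $V_Q$. In
\cite{FLM,DL} this needs a correction operator $e^{\Delta_z}$ and its
commutation relations. In \cite{R} one proves that local twisted fields
generate a vertex algebra, which must then be identified. In \cite{BK} the
action is extended recursively and checked by an associativity criterion,
after the iterate of two vertex operators has been found from a differential
equation.

We need none of these steps. A linear map out of $V_Q$ is the same thing as a
function of $Q$-valued divisors (Lemma~\ref{luniv}), and a suitably normalized
product of twisted vertex operators is visibly such a function. So one formula
defines all fields at once, and the three terms of the Borcherds identity are
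three expansions of one expression. The classification is shortened as well.
In place of the four groups of \cite{BK} and the comparison of their centers,
we use one action of a lattice, whose eigenspaces are governed by matrix
algebras. The proof applies to indefinite lattices, to every lift of finite
order, and to modules with no grading.

Several ingredients are borrowed. Lemma~\ref{lexp} is a known form of the
axioms \cite{Li,BM}. Lemma~\ref{luniv} restates Borcherds' description of
$V_Q$ as a universal commutative differential algebra \cite{B1,B2} in the
language of divisors, for which see \cite{BD}. The series $e(D)$ below are
used in \cite{FLM,DL}, and $e^{\Delta_z}$ is related to bicharacters in
\cite{AB}. Section~\ref{sstr} follows the method of \cite{LW,D,BK,BS}, with a
nilpotency argument adapted from \cite{DLM}. A reduction to graded modules
over an associative algebra appears in \cite{R}, and the operators $K_\la$ of
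Section~\ref{srep} are, up to scalars, the central elements found in
\cite{BK}. We prove everything we use, apart from the standard construction of
$V_Q$ and of the lift of $\si$.

\section{Preliminaries on Twisted Modules}

All vector spaces are over $\CC$. Vertex algebras may have an odd part, and
$p(a)$ denotes the parity of $a$. As in \cite{BK}, modules are not required to
carry a parity.

\subsection{The Borcherds Identity}
Let $\si$ be an automorphism of a vertex algebra $V$ with $\si^N=1$, and put
$\ze=e^{2\pi\ii/N}$. The substitution $z\mapsto e^{2\pi\ii}z$ means
$z^{1/N}\mapsto\ze z^{1/N}$. We write $i_{z,w}$ for the expansion in the
domain $|z|>|w|$. Powers of $w+x$ are expanded in non-negative powers of $x$.

\begin{definition}\label{dmod}
A \emph{$\si$-twisted $V$-module} consists of a space $M$ and a linear map
$a\mapsto Y^M(a,z)$ from $V$ to $\Hom(M,M((z^{1/N})))$ such that
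\begin{equation}\label{equiv}
Y^M(\vac,z)=\id,\qquad Y^M(\si a,z)=Y^M(a,e^{2\pi\ii}z),
\end{equation}
and
\begin{equation}\label{bor}
\begin{split}
\Res_x\,&(w+x)^m x^n\,Y^M(Y(a,x)b,w)\\
&=\Res_z z^m\,i_{z,w}(z-w)^n\,Y^M(a,z)Y^M(b,w)\\
&\quad-(-1)^{p(a)p(b)}\Res_z z^m\,i_{w,z}(z-w)^n\,Y^M(b,w)Y^M(a,z)
\end{split}
\end{equation}
whenever $n\in\ZZ$, $m\in\frac1N\ZZ$ and $\si a=e^{-2\pi\ii m}a$.
If $V$ is conformal, we call $M$ \emph{ordinary} when $L_0$ is diagonalizable
on $M$ and its eigenspaces are finite-dimensional.
\end{definition}

\subsection{Three Expansions of One Series}
Put
\[
\M=M[[z^{1/N},w^{1/N}]]\,[z^{-1},w^{-1},(z-w)^{-1}].
\]
An element $\Psi\in\M$ has expansions $i_{z,w}\Psi$ and $i_{w,z}\Psi$, each of
which determines it. Taylor's formula gives a third expansion
$\Psi(w+x,w)\in M((w^{1/N}))((x))$.

\begin{lemma}\label{lexp}
Assume \eqref{equiv}. Then \eqref{bor} holds if and only if, for all $a,b\in V$
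of definite parity and $v\in M$, there exists $\Psi\in\M$ such that
\begin{equation}\label{three}
\begin{split}
Y^M(a,z)Y^M(b,w)v&=i_{z,w}\Psi,\\
(-1)^{p(a)p(b)}\,Y^M(b,w)Y^M(a,z)v&=i_{w,z}\Psi,\\
Y^M(Y(a,x)b,w)v&=\Psi(w+x,w).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
By linearity we may assume that $a$ is an eigenvector of $\si$. For $n\gg0$
the left side of \eqref{bor} vanishes. So \eqref{bor} implies that the first
two left sides in \eqref{three} agree after multiplication by $(z-w)^n$. In
their common value the powers of both $z$ and $w$ are bounded below. Dividing
by $(z-w)^n$, we obtain $\Psi\in\M$ satisfying the first two equations.

Now let $\Psi$ satisfy these two equations. By \eqref{equiv}, every
homogeneous component of $z^m(z-w)^n\Psi$ is a rational function of $z$, with
poles only at $0,w,\infty$. By the residue theorem, the right side of
\eqref{bor} applied to $v$ equals $\Res_x(w+x)^mx^n\,\Psi(w+x,w)$. Since
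$(w+x)^m$ is invertible, \eqref{bor} for all $n$ is equivalent to the third
equation.
\end{proof}

\section{Lattice Vertex Algebras and Divisors}

In this section we recall the vertex algebra $V_Q$, following \cite{K}, and
describe the linear maps out of it.

\subsection{The Vertex Algebra $V_Q$}
Let $Q$ be a lattice with a nondegenerate integral symmetric form
$(\cdot|\cdot)$. Put $|\al|^2=(\al|\al)$ and $\h=\CC\otimes_\ZZ Q$. Fix a
bimultiplicative $\ep\colon Q\times Q\to\{\pm1\}$ with
\begin{equation}\label{eps}
\ep(\al,\be)\ep(\be,\al)=(-1)^{(\al|\be)+|\al|^2|\be|^2}.
\end{equation}
We regard $V_Q=S\otimes\CC[Q]$, where $S=S(\h[t^{-1}]t^{-1})$, as a
\emph{commutative} algebra, so that $e^\al e^\be=e^{\al+\be}$. The cocycle
enters through the operators $c_\ga(fe^\al)=\ep(\ga,\al)fe^{\ga+\al}$,
$f\in S$. The vacuum is $1$, and $Se^\al$ has parity $|\al|^2$.

For $h\in\h$ and $m<0$, let $h_{(m)}$ be multiplication by $ht^m$. For
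$m\ge0$, let it be the derivation with
$h_{(m)}(h't^{-n})=m\delta_{m,n}(h|h')$ and
$h_{(m)}e^\al=\delta_{m,0}(h|\al)e^\al$. Put
\begin{equation}\label{fields}
h(z)=\sum_m h_{(m)}z^{-m-1},\qquad
E^\pm_\al(z)=\exp\Bigl(\sum_{\pm m>0}\al_{(-m)}\frac{z^m}{m}\Bigr).
\end{equation}
The vertex algebra structure is given by
\begin{equation}\label{yvq}
\begin{split}
Y(e^\ga,z)&=c_\ga\,z^{\ga_{(0)}}E^+_\ga(z)E^-_\ga(z),\\
Y((ht^{-k-1})a,z)&=\tfrac1{k!}\,\nop{(\partial_z^kh(z))\,Y(a,z)},\qquad k\ge0.
\end{split}
\end{equation}
Here and below, normal ordering moves the modes $h_{(m)}$ with $m\ge0$ to the
right. The elements $ht^{-1}$ and $e^\al$ generate $V_Q$ as a vertex algebra,
and the translation operator satisfies $Te^\al=\al_{(-1)}e^\al$.

An isometry $\si$ of $Q$ of finite order lifts to an automorphism of $V_Q$ of
finite order, of the form $\si(fe^\al)=\eta(\al)\,\si(f)\,e^{\si\al}$, where
$\eta\colon Q\to\CC^\times$ satisfies
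\begin{equation}\label{eta}
\eta(\al)\eta(\be)\,\ep(\si\al,\si\be)=\eta(\al+\be)\,\ep(\al,\be).
\end{equation}
We fix any such lift and let $N$ be its order on $V_Q$. In particular,
$\prod_{k=0}^{N-1}\eta(\si^k\al)=1$.

\subsection{Functions of Divisors}
A \emph{divisor} is an expression $D=\al_1[x_1]+\dots+\al_n[x_n]$, where
$n\ge0$, $\al_i\in Q$ and the $x_i$ are variables. Its \emph{degree} is
$\sum\al_i$. We write $D_z=\sum\al_i[z+x_i]$ for its translate, and we always
expand in non-negative powers of the $x_i$.

A \emph{function of divisors} with values in a vector space $W$ assigns to each
$D$ a series $\Phi(D)\in W[[x_1,\dots,x_n]]$, subject to the rules suggested by
the notation:
\begin{enumerate}
\item[(a)] $\Phi(D)$ does not depend on the order of the terms of $D$;
\item[(b)] a term $0[x]$ may be deleted;
\item[(c)] $\Phi(\al[x]+\be[y]+D)|_{y=x}=\Phi((\al+\be)[x]+D)$.
\end{enumerate}
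An example with values in $V_Q$ is
\[
e(D)=\prod_i e^{\al_i}(x_i),\qquad
e^\al(x)=e^\al\exp\Bigl(\sum_{k>0}(\al t^{-k})\frac{x^k}{k}\Bigr).
\]

\begin{lemma}\label{luniv}
The coefficients of the series $e(D)$ span $V_Q$. For every function of
divisors $\Phi$ with values in $W$, there is a linear map $V_Q\to W$ taking
$e(D)$ to $\Phi(D)$ for all $D$.
\end{lemma}

\begin{proof}
Consider the polynomial algebra in the coefficients of series
$u^\al(x)=\sum_{k\ge0}u^\al_kx^k$, $\al\in Q$. Let $J$ be its quotient by the
relations $u^0(x)=1$ and $u^\al(x)u^\be(x)=u^{\al+\be}(x)$. By (a), the rule
$\prod u^{\al_i}(x_i)\mapsto\Phi(D)$ defines a linear map on the polynomial
algebra. By (b) and (c), it descends to $J$.

A homomorphism from $J$ to a commutative algebra $R$ is a group homomorphism
$Q\to R[[x]]^\times$. The latter has a unique expression
$\al\mapsto g(\al)\exp\sum_{k>0}l_k(\al)x^k/k$, with $g\colon Q\to R^\times$
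multiplicative and $l_k\colon Q\to R$ additive. These are exactly the data of
an algebra homomorphism $V_Q\to R$. Hence $u^\al(x)\mapsto e^\al(x)$ is an
isomorphism $J\simeq V_Q$.
\end{proof}

Let $D=\sum\al_i[x_i]$ and $D'=\sum\be_j[y_j]$ have degrees $\ga$ and $\ga'$.
By \eqref{yvq} and Taylor's formula,
\[
Y(e(D),x)=c_\ga\prod_iE^+_{\al_i}(x+x_i)
\prod_i(x+x_i)^{(\al_i)_{(0)}}E^-_{\al_i}(x+x_i).
\]
The operator $z^{\al_{(0)}}E^-_\al(z)$ is an algebra homomorphism, and it
multiplies $e^\be(y)$ by $i_{z,y}(z-y)^{(\al|\be)}$. Therefore
\begin{equation}\label{ydd}
Y(e(D),x)\,e(D')=\ep(\ga,\ga')\prod_{i,j}(x+x_i-y_j)^{(\al_i|\be_j)}\;
e(D_x+D').
\end{equation}

\section{The Category of Twisted $V_Q$-Modules}

We first introduce a twisted group algebra $\A$ of $Q$. We then identify
twisted $V_Q$-modules with certain graded $\A$-modules, and classify the
latter.

\subsection{The Algebra $\A$}
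For $m\in\frac1N\ZZ$, let $\pi_m=\frac1N\sum_{k=0}^{N-1}e^{2\pi\ii km}\si^k$ be
the projection of $\h$ onto the eigenspace where $\si=e^{-2\pi\ii m}$. Write
$h_0=\pi_0h$ and $\h_0=\pi_0\h$. For $\al,\be\in Q$, put
\begin{gather*}
b_\al=\frac{|\al_0|^2-|\al|^2}{2},\qquad
B_{\al,\be}=\prod_{k=1}^{N-1}(1-\ze^k)^{(\si^k\al-\al|\be)},\\
r_{\al,\be}(z,w)=\prod_{k=1}^{N-1}
\Bigl(\frac{z^{1/N}-\ze^kw^{1/N}}{1-\ze^k}\Bigr)^{(\si^k\al-\al|\be)}.
\end{gather*}
Both $B$ and $r$ are bimultiplicative and $\si$-invariant in $(\al,\be)$. The
function $r_{\al,\be}$ lies in $\CC[z^{1/N},w^{1/N},(z-w)^{-1}]$, is
homogeneous, and is regular along $z^{1/N}=w^{1/N}$. It satisfies
\begin{equation}\label{rprop}
r_{\al,\be}(z,w)=r_{\be,\al}(w,z),\qquad
r_{\al,\be}(z,z)=z^{(\al_0-\al|\be)}=z^{b_{\al+\be}-b_\al-b_\be},
\end{equation}
where the first equation follows by replacing $k$ with $N-k$.

\begin{definition}
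Let $\A$ be the algebra with basis $U_\al$, $\al\in Q$, and product
\begin{equation}\label{uu}
U_\al U_\be=\ep(\al,\be)B_{\al,\be}^{-1}\,U_{\al+\be}.
\end{equation}
A \emph{graded} $\A$-module is a module $\Om=\bigoplus_{\mu\in\h_0}\Om_\mu$
with $U_\al\Om_\mu\subset\Om_{\mu+\al_0}$; morphisms preserve the grading. We
let $h_{(0)}$ act on $\Om_\mu$ as $(h|\mu)$. We call $\Om$ \emph{equivariant}
if on $\Om$
\begin{equation}\label{usi}
\eta(\al)\,U_{\si\al}=U_\al\,e^{2\pi\ii(\al_{(0)}+b_\al)},\qquad\al\in Q.
\end{equation}
\end{definition}

Let $F$ be the Fock space of the modes $h_{(m)}=(\pi_mh)_{(m)}$,
$0\ne m\in\frac1N\ZZ$, with brackets
\begin{equation}\label{heis}
[h_{(m)},h'_{(n)}]=m\,\delta_{m,-n}\,(\pi_mh|h').
\end{equation}
Thus $F$ is the polynomial algebra in the negative modes. For any
$\h_0$-graded space $\Om$, define $h(z)$ and $E^\pm_\al(z)$ on $F\otimes\Om$ by
\eqref{fields}, now with $m\in\frac1N\ZZ$, and put
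\[
E_\al(z)=z^{\al_{(0)}+b_\al}E^+_\al(z)E^-_\al(z).
\]
From $(\si h)_{(m)}=e^{-2\pi\ii m}h_{(m)}$ and \eqref{rprop} we get
\begin{equation}\label{eprop}
E^\pm_{\si\al}(z)=E^\pm_\al(e^{2\pi\ii}z),\qquad
r_{\al,\be}(z,z)\,\nop{E_\al(z)E_\be(z)}=E_{\al+\be}(z).
\end{equation}
The commutator of the exponents of $E^-_\al(z)$ and $E^+_\be(w)$ is
\[
-\sum_{m>0}(\pi_m\al|\be)\frac{(w/z)^m}{m}
=\sum_{k=0}^{N-1}(\si^k\al|\be)\log\bigl(1-\ze^k(w/z)^{1/N}\bigr).
\]
Hence, for any operator $U_\be$ of degree $\be_0$ on $\Om$, moving
$z^{\al_{(0)}}E^-_\al(z)$ to the right of $U_\be E^+_\be(w)$ produces the factor
\begin{equation}\label{wick}
i_{z,w}\prod_{k=0}^{N-1}(z^{1/N}-\ze^kw^{1/N})^{(\si^k\al|\be)}
=i_{z,w}\,B_{\al,\be}\,(z-w)^{(\al|\be)}\,r_{\al,\be}(z,w).
\end{equation}

\subsection{Structure of a Twisted Module}\label{sstr}
Let $M$ be a $\si$-twisted $V_Q$-module. Write
$Y^M(ht^{-1},z)=h(z)=\sum h_{(m)}z^{-m-1}$ and $Y^M(e^\al,z)=X_\al(z)$. By
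\eqref{equiv}, $h_{(m)}=(\pi_mh)_{(m)}$. The case $n=0$ of \eqref{bor} gives
\eqref{heis} and
\begin{equation}\label{hx}
[h_{(m)},X_\al(z)]=(\pi_mh|\al)\,z^mX_\al(z).
\end{equation}
For $0\le m<1$ and $h\in\pi_m\h$, the case $n=-1$ gives
\begin{equation}\label{minus}
\nop{h(z)Y^M(b,z)}=\sum_{k\ge0}\binom mk z^{-k}\,Y^M(h_{(k-1)}b,z).
\end{equation}
Take $h=\pi_m\al$, $b=e^\al$, and sum over $m$. We have
$\sum_{0\le m<1}m(\pi_m\al|\al)=-b_\al$, because
$(\pi_m\al|\al)=(\pi_{1-m}\al|\al)$. Also $Y^M(Ta,z)=\partial_zY^M(a,z)$, by
\eqref{three} for $b=1$. The result is
\begin{equation}\label{ode}
\partial_zX_\al(z)=\nop{\al(z)X_\al(z)}+b_\al z^{-1}X_\al(z).
\end{equation}
Finally, $Y(e^\al,x)e^{-\al}=\pm x^{-|\al|^2}(1+O(x))$. So \eqref{three} shows
that, for all $v\in M$ and $\al\in Q$,
\begin{equation}\label{span}
v\text{ lies in the span of the coefficients of }X_\al(z)X_{-\al}(w)v.
\end{equation}

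\begin{lemma}\label{lnil}
The operators $h_{(m)}$, $m>0$, are locally nilpotent on $M$.
\end{lemma}

\begin{proof}
They commute, so it suffices to take $h=\al\in Q$. Let $M_m$ be the space of
vectors killed by a power of $\al_{(m)}$. By \eqref{heis}, it is stable under
all modes $h'_{(n)}$. It is also stable under the coefficients of $X_\be(z)$:
for $v\in M_m$, the order in $z$ of
\[
\al_{(m)}^kX_\be(z)v=X_\be(z)\bigl(\al_{(m)}+(\pi_m\al|\be)z^m\bigr)^kv
\]
tends to infinity with $k$.

Suppose that $v\notin M_m$ for some $m>0$, and take the largest such $m$ for
this $v$. Only finitely many monomials in the $\al_{(n)}$, $n>m$, are nonzero
on $v$. After applying one of them, we may assume that $v\notin M_m$ but
$\al_{(n)}v\in M_m$ for all $n>m$. By \eqref{ode} and \eqref{hx}, the image
$\psi$ of $X_\al(z)v$ in $(M/M_m)((z^{1/N}))$ then satisfies
\[
z\partial_z\psi=\Bigl(c+\sum_{n\le m}\al_{(n)}z^{-n}\Bigr)\psi
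\]
for a constant $c$. If $\psi\ne0$, its lowest coefficient is killed by
$\al_{(m)}$. But $\al_{(m)}$ is injective on $M/M_m$, so $\psi=0$. Now
\eqref{span} for $-\al$ gives $v\in M_m$, a contradiction.
\end{proof}

\begin{proposition}\label{pstr}
There is an equivariant graded $\A$-module $\Om$ such that $M=F\otimes\Om$ as
a module over the modes $h_{(m)}$, and $X_\al(z)=U_\al E_\al(z)$.
\end{proposition}

\begin{proof}
Let $\Om$ be the common kernel of the positive modes. Choose bases $p_i$ and
$q_i$ of the positive and negative modes with $[p_i,q_j]=\delta_{ij}$. By
Lemma~\ref{lnil}, the sum $\Pi=\sum_I(-q)^Ip^I/I!$ over multi-indices is finite
on each vector. It projects $M$ onto $\Om$, and
$v\mapsto\sum_Iq^I\otimes\Pi p^Iv/I!$ is inverse to the natural map
$F\otimes\Om\to M$.

By the same lemma, $U_\al(z)=E^+_\al(z)^{-1}X_\al(z)E^-_\al(z)^{-1}$ is a
well-defined field. By \eqref{heis} and \eqref{hx}, it commutes with all
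nonzero modes, so it acts on the factor $\Om$ alone. Moreover, by \eqref{hx}
and \eqref{ode},
\[
[h_{(0)},U_\al(z)]=(h|\al_0)U_\al(z),\qquad
z\partial_zU_\al(z)=U_\al(z)(\al_{(0)}+b_\al).
\]
Thus the coefficient of $z^s$ in $U_\al(z)$ maps $M$ into the eigenspace of
$\al_{(0)}$ with eigenvalue $s+|\al_0|^2-b_\al$. Hence the coefficients of
$X_\al(z)$ map $M$ into the sum of the eigenspaces of $\al_{(0)}$. By
\eqref{span}, this sum is $M$. The zero modes commute, so they grade $\Om$ by
$\h_0$. The differential equation now says that
$U_\al(z)=U_\al z^{\al_{(0)}+b_\al}$ for an operator $U_\al$ of degree $\al_0$.
So $X_\al(z)=U_\al E_\al(z)$, and $U_0=1$.

By \eqref{wick}, the series $\Psi$ of Lemma~\ref{lexp} for $a=e^\al$,
$b=e^\be$ is
\[
\Psi=(z-w)^{(\al|\be)}B_{\al,\be}\,U_\al U_\be\,
r_{\al,\be}(z,w)\,\nop{E_\al(z)E_\be(w)}\,v.
\]
By \eqref{eprop}, the coefficient of $x^{(\al|\be)}$ in $\Psi(w+x,w)$ is
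$B_{\al,\be}U_\al U_\be E_{\al+\be}(w)v$. Its coefficient in
$Y^M(Y(e^\al,x)e^\be,w)v$ is $\ep(\al,\be)U_{\al+\be}E_{\al+\be}(w)v$. This
proves \eqref{uu}. Finally, \eqref{usi} follows from \eqref{equiv} for
$a=e^\al$ and \eqref{eprop}.
\end{proof}

\subsection{Construction of Twisted Modules}
The converse is where divisors are used.

\begin{proposition}\label{pcon}
For every equivariant graded $\A$-module $\Om$, the space $M=F\otimes\Om$ is a
$\si$-twisted $V_Q$-module with $Y^M(ht^{-1},z)=h(z)$ and
$Y^M(e^\al,z)=U_\al E_\al(z)$. The functor $\Om\mapsto F\otimes\Om$ is an
equivalence from equivariant graded $\A$-modules to $\si$-twisted
$V_Q$-modules.
\end{proposition}

\begin{proof}
1. \emph{The fields.} Iterating \eqref{usi} $N$ times shows that the
eigenvalues of $\al_{(0)}+b_\al$ lie in $\frac1N\ZZ$. For a divisor
$\sum\al_i[z_i]$ of degree $\ga$, put
\begin{equation}\label{xd}
X\Bigl(\sum_i\al_i[z_i]\Bigr)
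=U_\ga\prod_{i<j}r_{\al_i,\al_j}(z_i,z_j)\;\nop{\prod_iE_{\al_i}(z_i)}\,.
\end{equation}
Applied to a vector, the normally ordered product is a series in the
$z_i^{1/N}$ with all exponents bounded below. The factors $r$ are regular on
the diagonal. So we may substitute $z_i=z+x_i$ and obtain a power series
$X(D_z)$ in the $x_i$ with coefficients in $\Hom(M,M((z^{1/N})))$.

The assignment $D\mapsto X(D_z)$ is a function of divisors. Indeed, (a) is the
symmetry of $r$, (b) is clear, and (c) follows from \eqref{eprop} and the
bimultiplicativity of $r$. By Lemma~\ref{luniv}, there is a linear map $Y^M$ on
$V_Q$ with
\[
Y^M(e(D),z)=X(D_z).
\]
In particular, $Y^M(1,z)=\id$ and $Y^M(e^\al,z)=U_\al E_\al(z)$.

For the currents, take $D=\al[x]-\al[0]$, so that
$e(D)=1+x\,\al t^{-1}+O(x^2)$. The function $r_{\al,-\al}(z,w)(zw)^{b_\al}$ is
symmetric and equals $1$ on the diagonal, so its first derivatives vanish
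there. Hence $X(D_z)=1+x\,\al(z)+O(x^2)$, that is, $Y^M(\al t^{-1},z)=\al(z)$.

2. \emph{The axioms.} Replace every $z_i$ by $e^{2\pi\ii}z_i$ in \eqref{xd}.
Each $E^\pm_{\al_i}$ becomes $E^\pm_{\si\al_i}$. The remaining function of the
$z_i$ is homogeneous of degree $\ga_{(0)}+b_\ga$, by \eqref{rprop}. So by
\eqref{usi} the result is $\eta(\ga)X(\sum(\si\al_i)[z_i])$. Since
$\si e(D)=\eta(\ga)\,e(\sum(\si\al_i)[x_i])$, this proves \eqref{equiv}.

With $D,D'$ as in \eqref{ydd} and $v\in M$, put
\[
\Psi=\ep(\ga,\ga')\prod_{i,j}(z-w+x_i-y_j)^{(\al_i|\be_j)}\;X(D_z+D'_w)\,v.
\]
This is a power series in the $x_i,y_j$ with coefficients in $\M$. By
\eqref{wick} and \eqref{uu},
\[
X(D_z)X(D'_w)v=i_{z,w}\Psi .
\]
Interchanging $D_z$ and $D'_w$ multiplies $\Psi$ by $(-1)^{|\ga|^2|\ga'|^2}$,
by \eqref{eps}. This gives the first two equations \eqref{three} for $a=e(D)$,
$b=e(D')$. For $z=w+x$ we have $D_z+D'_w=(D_x+D')_w$, so the third equation is
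obtained by applying $Y^M(\,\cdot\,,w)v$ to \eqref{ydd}. The coefficients of
the $e(D)$ span $V_Q$, so $M$ is a twisted module by Lemma~\ref{lexp}.

3. \emph{The equivalence.} By \eqref{three}, a linear map between twisted
modules is a homomorphism as soon as it intertwines the fields of the
generators $ht^{-1}$ and $e^\al$. Thus Proposition~\ref{pstr} shows that every
module is isomorphic to some $F\otimes\Om$. Likewise, the homomorphisms
$F\otimes\Om\to F\otimes\Om'$ are exactly the maps $1\otimes\varphi$ with
$\varphi$ a morphism of graded $\A$-modules.
\end{proof}

\subsection{Equivariant Representations of $\A$}\label{srep}
Let $Q_{\mathrm{ev}}=\{\al\in Q : |\al|^2\in2\ZZ\}$, and denote dual lattices
by a star.

\begin{definition}[\cite{BK}]
The set $P_\si$ consists of those $\la\in Q_{\mathrm{ev}}^*$ for which
$(1-\si)\la\in Q$, with the further requirement $\la\in Q^*$ when
$(1-\si)\la\in Q_{\mathrm{ev}}$. We put $Q_\si=(1-\si)P_\si$ and
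$Z_\si=P_\si/Q$.
\end{definition}

For $\la\in\h$ with $\al=(1-\si)\la\in Q$, consider the character
\[
\theta_\la(\be)=(-1)^{|\al|^2|\be|^2}e^{2\pi\ii(\la|\be)}
\]
of $Q$. Then $\la\in P_\si$ if and only if $\theta_\la=1$. This is clear for
even $\al$. For odd $\al$ it holds because $Q=Q_{\mathrm{ev}}+\ZZ\al$ and
$|\al|^2=2(\la|\al)$, which gives $\theta_\la(\al)=1$. Since
$\theta_{\la+\la'}=\theta_\la\theta_{\la'}$, we see that $P_\si$ is a lattice
between $Q$ and $Q_{\mathrm{ev}}^*$. So $Z_\si$ is a finite abelian group.

Let $Q^\perp=\{\al\in Q:\al_0=0\}=Q\cap(1-\si)\h$, and let $\A_0$ be the span
of the $U_\al$, $\al\in Q^\perp$. The group $Q^\perp/Q_\si$ is finite, because
$NQ^\perp\subset(1-\si)Q\subset Q_\si$.

\begin{lemma}\label{lcom}
If $\al=(1-\si)\la\in Q$ and $\be\in Q$, then
\begin{equation}\label{com}
U_\al U_\be=\theta_\la(\be)\,e^{-2\pi\ii(\la_0|\be)}\,U_\be U_\al.
\end{equation}
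Moreover, $U_\al$ is central in $\A_0$ if and only if $\al\in Q_\si$.
\end{lemma}

\begin{proof}
The numbers $(1-\ze^{-k})/(1-\ze^k)=-\ze^{-k}$, $0<k<N$, have product $1$. So
$B_{\be,\al}/B_{\al,\be}=\prod_{k=1}^{N-1}(-\ze^{-k})^{(\si^k\al|\be)}$. With
\eqref{eps}, this gives
\[
U_\al U_\be=(-1)^{|\al|^2|\be|^2}
\prod_{k=0}^{N-1}(-\ze^{-k})^{(\si^k\al|\be)}\;U_\be U_\al .
\]
Now \eqref{com} follows from $\sum_k\si^k\al=0$ and
$\sum_kk\,\si^k\al=N(\la_0-\la)$.

Thus $U_\al$ is central in $\A_0$ exactly when $\theta_\la$ factors through
$Q/Q^\perp\simeq\pi_0Q$. As $\pi_0Q$ is a lattice in $\h_0$, this means that
$\theta_\la=e^{2\pi\ii(h|\cdot)}$ for some $h\in\h_0$. Equivalently,
$\la\in P_\si+\h_0$, that is, $\al\in Q_\si$.
\end{proof}

\begin{proposition}\label{prep}
The category of equivariant graded $\A$-modules is equivalent to a product of
$|Z_\si|$ copies of the category of vector spaces. The weights of a simple
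object form one coset of $\pi_0Q$, and each has multiplicity
$d=|Q^\perp/Q_\si|^{1/2}$.
\end{proposition}

\begin{proof}
1. The $U_\al$ with $\al\in Q_\si$ commute, and $Q_\si$ is free abelian. So we
can choose nonzero multiples $\tilde U_\al$ of them with
$\tilde U_\al\tilde U_\be=\tilde U_{\al+\be}$. On any graded $\A$-module $\Om$,
the operators
\[
K_\la=\tilde U_{(1-\si)\la}\,e^{2\pi\ii\la_{(0)}},\qquad\la\in P_\si,
\]
form a representation of $P_\si$. They preserve the grading and, by
\eqref{com}, commute with $\A$.

Denote the left and right sides of \eqref{usi} by $U'_\al$ and $U''_\al$. Both
families obey the product rule \eqref{uu}: the first by \eqref{eta}, and the
second because $b_{\al+\be}\equiv b_\al+b_\be+(\al_0|\be)$ modulo $\ZZ$. By
\eqref{uu},
\[
U'_\al K_\al=\chi_0(\al)\,U''_\al,\qquad\al\in Q,
\]
with scalars $\chi_0(\al)\ne0$ that do not depend on $\Om$. Multiplying two of
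these equations on the graded module $\Om=\A$ shows that $\chi_0$ is a
character of $Q$.

So $\Om$ is equivariant exactly when $K$ restricts to $\chi_0$ on $Q$. The
character $\chi_0$ has $|Z_\si|$ extensions $\chi$ to $P_\si$. Dividing $K$ by
one of them gives a representation of the finite group $Z_\si$. Hence an
equivariant module is canonically the direct sum of its submodules on which
$K=\chi$.

2. Fix $\chi$. The lattice $P_\si\cap\h_0=Q^*\cap\h_0$ is dual to $\pi_0Q$ in
$\h_0$. Choose $\mu\in\h_0$ such that $\chi=e^{2\pi\ii(\cdot|\mu)}$ on this
lattice. If $K=\chi$ on $\Om$, then all weights of $\Om$ lie in $\mu+\pi_0Q$.
Since the $U_\al$ are invertible, $\Om\mapsto\Om_\mu$ is an equivalence from
graded modules with such weights to $\A_0$-modules, with inverse
$\A\otimes_{\A_0}-$. It turns the condition $K=\chi$ into
\begin{equation}\label{cent}
\tilde U_{(1-\si)\la}=\chi(\la)\,e^{-2\pi\ii(\la|\mu)},\qquad\la\in P_\si.
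\end{equation}

By the choice of $\mu$, the right side is a character of
$P_\si/(P_\si\cap\h_0)\simeq Q_\si$. So the quotient of $\A_0$ by the relations
\eqref{cent} is a twisted group algebra of the finite group $Q^\perp/Q_\si$. It
is semisimple by Maschke's theorem. Conjugation by the $U_\be$,
$\be\in Q^\perp$, is diagonal in its standard basis, so its center is $\CC$ by
Lemma~\ref{lcom}. It is therefore the algebra of $d\times d$ matrices, and its
modules form a category equivalent to that of vector spaces.
\end{proof}

\subsection{The Classification Theorem}
Propositions \ref{pcon} and \ref{prep} now give the theorem of \cite{BK}. When
$Q$ is positive definite, we give $V_Q$ its usual conformal vector
$\frac12\sum_i(a^it^{-1})(b^it^{-1})$, where $\{a^i\}$ and $\{b^i\}$ are dual
bases of $\h$.

\begin{theorem}\label{tmain}
For any nondegenerate integral lattice $Q$, the $\si$-twisted $V_Q$-modules
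form a semisimple abelian category. The isomorphism classes of its simple
objects are in bijection with the finite set $Z_\si$. If $Q$ is positive
definite, the same holds for the category of ordinary modules, which are
precisely the finite direct sums of simple ones.
\end{theorem}

\begin{proof}
Only the last assertion remains to be proved. Choose the $a^i$ to be
eigenvectors of $\si$. By \eqref{minus}, the Virasoro field on $F\otimes\Om$ is
$\frac12\sum_i\nop{a^i(z)b^i(z)}+cz^{-2}$ for a constant $c$. Grade $F$ by
$\deg h_{(-m)}=m$. Then $L_0$ acts on $F_n\otimes\Om_\mu$ as $n+|\mu|^2/2+c$.

If $\Om$ is simple, its weights have finite multiplicity and form a coset of
the positive definite lattice $\pi_0Q$. This coset is rational, since
$(\al|\mu)+b_\al\in\frac1N\ZZ$ for all $\al\in Q$. So every simple module is
ordinary, and so are finite direct sums of them. An infinite direct sum repeats
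some simple module infinitely often, so it is not ordinary.
\end{proof}

\begin{remark}
The simple modules are indexed by the extensions $\chi$ of $\chi_0$ to $P_\si$,
which the character group of $Z_\si$ permutes simply transitively. A labeling
by $Z_\si$ results from choosing one extension and an isomorphism of $Z_\si$
with its character group. As a module over the modes $h_{(m)}$, the simple
module attached to $\chi$ is $F\otimes\CC[\mu+\pi_0Q]\otimes\CC^d$, where
$\chi=e^{2\pi\ii(\cdot|\mu)}$ on $Q^*\cap\h_0$. The number $d$ is the defect of
$\si$ \cite{KP,BK}.
\end{remark}

\end{document}
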